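\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\size}{\operatorname{size}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\LPN}{\mathrm{LPN}}
\newcommand{\LWE}{\mathrm{LWE}}

\begin{document}
\title[Graph automatic groups and noisy linear equations]
{Natural groups that are not graph automatic unless noisy linear equations are easy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
In this paper we find an obstruction to Cayley graph automaticity that does not come from the word problem, and we apply it to classical matrix groups. We prove that if $SL_3(\Z[x])$ embeds in a graph automatic group, then Learning With Errors with some polynomial modulus can be solved in polynomial time. If $SL_3(\F_p[x,y])$ embeds in such a group, then the same is true of Learning Parity with Noise over $\F_p$, for some constant noise rate. Both statements also hold for explicit solvable groups generated by four triangular matrices. In positive characteristic these solvable groups have word problem decidable in quadratic time and linear space. Thus, under standard hypotheses of complexity theory, there are natural linear and solvable groups that are not graph automatic, and a quadratic word problem does not suffice for a group to embed in an automatic group.
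\end{abstract}

\tableofcontents

\section{Introduction}

Finite automata give a practical way to compute in infinite groups. In an automatic group \cite{ECH} the elements are named by a regular language of words in the generators, and automata carry out multiplication by the generators. Kharlampovich, Khoussainov and Miasnikov \cite{KKM} allowed the names to be strings over an arbitrary alphabet. The resulting groups are called \emph{Cayley graph automatic}, or \emph{graph automatic}. They are the groups whose Cayley graphs are automatic structures in the sense of \cite{KN}.

\smallskip

This class is very wide. It contains the finitely generated nilpotent groups of class two and the groups of triangular integer matrices \cite{KKM}, all Baumslag--Solitar groups \cite{BK14}, many wreath products \cite{BK16}, higher rank lamplighter groups \cite{BPT}, and all groups $\Z^d\rtimes F_n$. Some groups of the last kind have undecidable conjugacy problem \cite{MS}.

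Much less is known about the limits of the class. The usual proofs that a group is not automatic, including the recent one for Thompson's group $F$ \cite{F}, rest on the fellow traveller property. That property has no meaning when the names are not paths in the Cayley graph. As far as we know, the only obstruction that has been used is the one given in \cite{KKM}:
\begin{enumerate}
\item[(A)] The word problem in a graph automatic group is decidable in quadratic time.
\end{enumerate}
The authors of \cite{KKM} remark that they know no natural group to which (A) can be applied. Two questions therefore remain. Is there a natural finitely generated group that is not graph automatic? Can a group fail to be graph automatic although its word problem is quadratic?

\smallskip

In this paper we answer both questions affirmatively, under standard hardness hypotheses. We replace (A) by the following property.
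\begin{enumerate}
\item[(B)] In a graph automatic group one can efficiently recognize a set which contains the ball of radius $N$ and has at most $2^{O(N)}$ elements.
\end{enumerate}
So the automata can tell short elements from random ones, even when the short elements are given by long words. We show that some familiar groups contain short elements that look random.

Throughout the paper $R$ is one of the rings $\F_p[x,y]$, with $p$ prime, or $\Z[x]$. In the second case we put $y=2$. We write $e_{ij}(f)$ for the elementary $3\times3$ matrix with entry $f$ in position $(i,j)$. Let $S(R)$ be the solvable group of triangular matrices over $R[x^{-1},y^{-1}]$ generated by
$$
a=e_{12}(1),\qquad b=e_{23}(1),\qquad s=\diag(x,1,1),\qquad t=\diag(1,1,y^{-1}).
$$

The hypotheses say that a system of random linear equations with a small amount of noise cannot be distinguished efficiently from a completely random system. Hypothesis $(\LPN_p)$, Learning Parity with Noise, concerns equations over $\F_p$ of which a small fraction are wrong. Hypothesis $(\LWE)$, Learning With Errors, concerns congruences each of which has a small error. Both are stated precisely in Section \ref{se:noisy}.

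\begin{theorem}\label{th:main}
Let $G$ be $SL_3(R)$ or $S(R)$, and suppose that $G$ is a subgroup of a graph automatic group.
\begin{enumerate}
\item If $R=\F_p[x,y]$, then $(\LPN_p)$ is false.
\item If $R=\Z[x]$, then $(\LWE)$ is false. In particular, a polynomial time quantum algorithm approximates the length of a shortest nonzero vector in every lattice to within a factor polynomial in the dimension.
\end{enumerate}
\end{theorem}

The word problem in $S(\F_p[x,y])$ is decidable in quadratic time and linear space (Proposition \ref{pr:wp}), so (A) says nothing about this group. Theorem \ref{th:main} extends to $SL_n$, $n\ge3$, over every finitely generated commutative domain of Krull dimension at least two, and it gives finitely presented examples. It also applies to the polynomial time generalization of graph automaticity in \cite{BEK}, provided the normal forms have linear length.

We stress that non-automaticity is proved here only under these hypotheses. We have not obtained an unconditional example with quadratic word problem. Our proof excludes every efficiently computable normal form of linear length, and this stronger conclusion implies $\mathrm P\ne\mathrm{NP}$ (Proposition \ref{pr:pnp}).

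\smallskip

Several ideas come from elsewhere. The two facts about automata behind (B) are in \cite{KN,KKM}. That pseudorandom strings cannot be compressed efficiently is well known, see \cite{TVZ}, and our use of this principle is close to the natural proofs of Razborov and Rudich \cite{RR}. Sums of a low rank matrix and a sparse matrix were studied by Valiant \cite{Val}, and Alekhnovich \cite{Ale} related them to noisy linear equations. The device that produces short words for elementary matrices in $SL_3$ goes back to Lubotzky, Mozes and Raghunathan \cite{LMR}; see also \cite{Ril}. The gap between deciding an equivalence relation and computing invariants for it is studied in \cite{FG}. Finding exact geodesics is known to be NP-hard in some solvable groups \cite{MRUV}, but this does not bear on graph automaticity, since normal forms need not be geodesic.

\section{Graph automatic groups and short normal forms}

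In this section we isolate the property of graph automatic groups that will be used. Let $G$ be a group with a finite symmetric generating set $X$. We write $|g|$ for the word length of $g\in G$, and also $|u|$ for the length of a string $u$.

\begin{definition}
The group $G$ is {\bf graph automatic} if there are a finite alphabet $\Sigma$ and an injective map $\nu:G\to\Sigma^*$ such that $\nu(G)$ is regular and, for each $z\in X$, the relation $\{(\nu(g),\nu(gz))\mid g\in G\}$ is recognized by a synchronous two-tape finite automaton.
\end{definition}

\begin{definition}
A {\bf short normal form} for $G$ is an injective map $\nu:G\to\Sigma^*$, with $\Sigma$ finite, such that:
\begin{enumerate}
\item There is a constant $K$ with $|\nu(g)|\le K(|g|+1)$ for all $g\in G$.
\item There is a polynomial time algorithm that, given any word over $X$, outputs $\nu(g)$ for the element $g$ represented by the word.
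\end{enumerate}
\end{definition}

Note that the bound in (1) refers to a shortest word for $g$, while the algorithm in (2) may be given a much longer one.

\begin{lemma}\label{le:short}
Every finitely generated subgroup of a graph automatic group has a short normal form, computable in quadratic time.
\end{lemma}

\begin{proof}
Let $\nu$ witness that $G$ is graph automatic. We use two facts about a function whose graph is recognized by a synchronous automaton. The length of the value exceeds the length of the argument by at most a constant, and the value can be computed in linear time. These are the Constant Growth Lemma of \cite{KKM} and the lemma in the proof of (A) there.

Applying the first fact along a shortest word for $g$ gives (1). Applying both along an arbitrary word of length $n$ computes $\nu(g)$ in $n$ steps, each of cost $O(n)$. This gives (2).

Let $H\le G$ be finitely generated. Replacing each generator of $H$ by a fixed word over $X$ multiplies lengths by at most a constant. Hence the restriction of $\nu$ to $H$ is a short normal form.
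\end{proof}

The next lemma is the form of (B) that we need.

\begin{lemma}[Testing Lemma]\label{le:test}
Suppose that $G$ has a short normal form. Then there is $\varepsilon>0$ with the following property. Let $\Omega_1,\Omega_2,\ldots$ be finite sets of strings with $|\Omega_k|\ge2^{N_k}$, where $N_k\to\infty$. For each $k$ let $B\mapsto g_B$ be an injective map $\Omega_k\to G$. Assume that $N_k$ and a word for $g_B$ can be computed from $B\in\Omega_k$ in polynomial time. Then there is a deterministic polynomial time algorithm that
\begin{enumerate}
\item accepts every $B\in\Omega_k$ with $|g_B|\le\varepsilon N_k$, and
\item for large $k$, accepts at most a fraction $2^{-N_k/2}$ of $\Omega_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $K$ is an integer and $|\Sigma|=2^r$ with $r\ge1$. Put $\varepsilon=1/(4Kr)$. The algorithm computes $\nu(g_B)$ and accepts if
$$
|\nu(g_B)|\le K(\varepsilon N_k+1).
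$$
Part (1) is clear. There are at most $2^{N_k/4+r(K+1)}$ strings of such length, and $B\mapsto\nu(g_B)$ is injective. This proves (2).
\end{proof}

It is important that $\varepsilon$ depends only on $G$, $X$ and $\nu$, and not on the sets $\Omega_k$.

\section{Noisy linear equations}\label{se:noisy}

Let $k$ be a growing parameter. Let $q$ and $m$ be integers and $\chi$ a distribution on $\Z/q\Z$, all depending on $k$. Choose a matrix $A\in(\Z/q\Z)^{m\times k}$ and vectors $\sigma\in(\Z/q\Z)^k$, $u\in(\Z/q\Z)^m$ uniformly. Choose $\eta\in(\Z/q\Z)^m$ with independent coordinates distributed according to $\chi$.

\begin{definition}
The problem with parameters $(q,m,\chi)$ is {\bf easy} if there is a probabilistic algorithm, running in time polynomial in $k$, whose probabilities of accepting $(A,A\sigma+\eta)$ and $(A,u)$ differ by at least $k^{-O(1)}$ for all large $k$.
\end{definition}

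Here are the two hypotheses.
\begin{description}
\item[$(\LPN_p)$] For no integer $c\ge2$ is the following problem easy: $q=p$, $m=ck$, and $\chi$ takes the value $0$ with probability $1-1/c$ and is otherwise uniform on the nonzero residues.
\item[$(\LWE)$] For no integer $c\ge2$ is the following problem easy: $q=2^{c\lceil\log_2k\rceil}$, $m=ck$, and $\chi$ is obtained by rounding a real Gaussian variable with density proportional to $\exp(-\pi\xi^2/4k)$.
\end{description}

The first says that random linear codes of constant rate are hard to decode from a constant fraction of errors. It is a weak form of the assumption introduced for $p=2$ in \cite{BFKL}, since only linearly many equations are given. For other fields see \cite{IPS}.

The second is due to Regev \cite{Reg}, and it follows from a worst case assumption. Namely, by \cite{Reg} and, for arbitrary moduli, \cite{PRS}, if the problem in $(\LWE)$ is easy for some $c$, then a polynomial time quantum algorithm approximates the length of a shortest nonzero vector in every $k$-dimensional lattice to within a factor $\widetilde O(q\sqrt k)$. For fixed $c$ this factor is polynomial in $k$.

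In both cases $\chi$ can be sampled in polynomial time with exponentially small error. We ignore this error below.

\smallskip

We will work with many systems at once. Let $D=D(k)$ be bounded by a polynomial and computable in polynomial time. A {\bf planted matrix} is a random matrix
$$
B=AS+E\in(\Z/q\Z)^{m\times D},
$$
where $A$ is a uniform $m\times k$ matrix, $S$ is a uniform $k\times D$ matrix, and the entries of $E$ are independent with distribution $\chi$. The following is the usual hybrid argument.

\begin{lemma}\label{le:hybrid}
Suppose that a polynomial time algorithm accepts a planted matrix with probability $1-o(1)$ and a uniform $m\times D$ matrix with probability $o(1)$. Then the problem with parameters $(q,m,\chi)$ is easy.
\end{lemma}

\begin{proof}
For $0\le l\le D$, let $\pi_l$ be the probability that the algorithm accepts a matrix whose first $l$ columns are those of a planted matrix and whose other columns are uniform.

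Given $(A,v)$, choose $l\in\{1,\ldots,D\}$ at random. Generate $l-1$ columns of the form $A\sigma+\eta$, with fresh $\sigma$ and $\eta$ for each. Take $v$ as column $l$, fill the other columns uniformly, and run the algorithm.

If $v=A\sigma+\eta$, we accept with probability $\frac1D\sum_{l=1}^D\pi_l$. If $v$ is uniform, we accept with probability $\frac1D\sum_{l=1}^D\pi_{l-1}$. The difference is $(\pi_D-\pi_0)/D=(1-o(1))/D$.
\end{proof}

\section{Short words for elementary matrices}

In this section $G$ is $S(R)$ or $SL_3(R)$, with a fixed finite generating set. The group $SL_3(R)$ is generated by elementary matrices by Suslin's theorem \cite{Sus}. It is therefore finitely generated, because
\begin{equation}\label{eq:comm}
[e_{ij}(f),e_{jl}(g)]=e_{il}(fg)\qquad\text{for distinct }i,j,l,
\end{equation}
where $[u,v]=uvu^{-1}v^{-1}$.

Both groups contain $e_{13}(f)$ for every $f\in R$. Let $\|f\|$ be the word length of $e_{13}(f)$ in $G$. Then
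$$
\|0\|=0,\qquad \|-f\|=\|f\|,\qquad \|f+g\|\le\|f\|+\|g\|.
$$

Let $R_0=\F_p[y]$ or $R_0=\Z$, so that $R=R_0[x]$. For nonzero $h\in R_0$, let $\size(h)$ be $\deg h+1$ in the first case, and the number of binary digits of the absolute value of $h$ in the second. Put $\size(0)=0$. By a {\bf digit} we mean an element of $\F_p$ in the first case, and $0$ or $1$ in the second.

\begin{proposition}\label{pr:words}
There are a constant $C$ and monic polynomials $U_i\in\Z[x]$ of degree $i$, for $i\ge0$, such that the following hold for all $D\ge1$.
\begin{enumerate}
\item If $h\in R_0$ and $c_0,\ldots,c_{D-1}$ are digits, then
$$
\Big\|h\sum_{i<D}c_iU_i\Big\|\le C\big(D+\size(h)\big).
$$
\item If $j\ge0$ and $h_0,\ldots,h_{D-1}\in R_0$, then
$$
\Big\|y^j\sum_{i<D}h_iU_i\Big\|\le C\Big(D+j+\sum_{i<D}\size(h_i)\Big).
$$
\end{enumerate}
Words satisfying these bounds can be written down in polynomial time.
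\end{proposition}

We prove this separately for the two kinds of groups. All words are given explicitly, so the last assertion needs no separate argument.

\subsection{Solvable groups}

Let $G=S(R)$, and take $U_i=x^i$. Conjugation by $s$ multiplies the entries $(1,2)$ and $(1,3)$ of a unitriangular matrix by $x$. Conjugation by $t$ multiplies the entries $(2,3)$ and $(1,3)$ by $y$. Hence
$$
e_{12}\Big(\sum_{i<D}c_ix^i\Big)=a^{c_0}\,s\,a^{c_1}\,s\cdots s\,a^{c_{D-1}}\,s^{-(D-1)},
$$
and this word has length $O(D)$. In the same way, expanding $\pm h$ in powers of $y$ with digits as coefficients, we write $e_{23}(h)$ as a word of length $O(\size(h))$ in $b$ and $t$. Now (1) follows from \eqref{eq:comm}.

In particular $\|h\|=O(\size(h))$ for $h\in R_0$. Part (2) follows from the identity
$$
e_{13}\Big(y^j\sum_{i<D}h_ix^i\Big)=t^j\,e_{13}(h_0)\,s\,e_{13}(h_1)\,s\cdots s\,e_{13}(h_{D-1})\,s^{-(D-1)}\,t^{-j}.
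$$

\subsection{Special linear groups}

Let $G=SL_3(R)$. Now $x$ is not a unit, and we use a substitute for multiplication by $x$. Define
$$
U_{-1}=0,\qquad U_0=1,\qquad U_{i+1}=xU_i-U_{i-1}.
$$
The matrices $e_{12}(f)$ and $e_{23}(f)$ are conjugate to $e_{13}(f)$ by fixed signed permutation matrices of determinant one. So \eqref{eq:comm} gives
\begin{equation}\label{eq:prod}
\|fg\|\le2\|f\|+2\|g\|+O(1).
\end{equation}

\begin{lemma}\label{le:horner}
For each $z\in R$ there is a constant $C_z$ such that, for all $D\ge1$ and $f_0,\ldots,f_{D-1}\in R$,
$$
\Big\|\sum_{i<D}U_i(z)f_i\Big\|\le C_zD+2\sum_{i<D}\|f_i\|.
$$
\end{lemma}

\begin{proof}
For a column $v\in R^2$ put $e(v)=e_{13}(v_1)e_{23}(v_2)$. Regard $SL_2(R)$ as the upper left corner of $G$. Then $Te(v)T^{-1}=e(Tv)$ for $T\in SL_2(R)$. Take
$$
T=\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad\text{so that}\qquad
T^i\begin{pmatrix}1\\0\end{pmatrix}=\begin{pmatrix}U_i(z)\\U_{i-1}(z)\end{pmatrix}.
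$$
It follows that
$$
e_{13}(f_0)\,T\,e_{13}(f_1)\,T\cdots T\,e_{13}(f_{D-1})\,T^{-(D-1)}=e(v),
$$
where $v_1=\sum_iU_i(z)f_i$. So $e(v)$ has length at most $2D|T|+\sum_i\|f_i\|$. Finally $[e_{21}(1),e(v)]=e_{23}(v_1)$, and one more conjugation gives $e_{13}(v_1)$.
\end{proof}

We claim that $\|h\|=O(\size(h))$ for $h\in R_0$. If $R_0=\F_p[y]$, expand $h$ in the basis $U_i(y)$ and apply the lemma with $z=y$.

If $R_0=\Z$, we may assume that $h>0$. The numbers $U_i(3)=1,3,8,21,\ldots$ satisfy
$$
2U_i(3)\le U_{i+1}(3)\le3U_i(3).
$$
So the greedy algorithm gives $h=\sum_{i<\size(h)}c_iU_i(3)$ with $c_i\in\{0,1,2\}$. The lemma with $z=3$ proves the claim.

Now apply the lemma with $z=x$, first to digits and then to elements of $R_0$. Multiplying by $h$ or by $y^j$ and using \eqref{eq:prod}, we obtain (1) and (2). This proves Proposition \ref{pr:words}. \qed

\section{The word problem}

The groups in Theorem \ref{th:main} are finitely generated and linear. Their word problems are therefore decidable in logarithmic space \cite{LZ,Sim}, and hence in polynomial time. For the solvable groups in positive characteristic we can match the bound in (A).

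\begin{proposition}\label{pr:wp}
The word problem in $S(\F_p[x,y])$ is decidable by a deterministic multitape Turing machine in time $O(n^2)$ and space $O(n)$.
\end{proposition}

\begin{proof}
Let $w$ be a word of length $n$. First check that the exponent sums of $s$ and $t$ are zero. If they are, then $w$ is a product of matrices $e_{12}(\pm x^i)$ and $e_{23}(\pm y^j)$, one for each occurrence of $a^{\pm1}$ and $b^{\pm1}$. Here $i$ and $j$ are the exponent sums of $s$ and $t$ in the preceding part of $w$.

The entries $(1,2)$ and $(2,3)$ of the product are sums of these monomials. Each can be computed in a single scan of $w$. Keep the coefficients on a tape, and move its head when $s^{\pm1}$, respectively $t^{\pm1}$, is read.

The entry $(1,3)$ is the sum, over all occurrences of $b^{\pm1}$, of $\pm y^jf(x)$, where $f$ is the current entry $(1,2)$. For each $j_0\in[-n,n]$ we compute the coefficient of $y^{j_0}$ as follows. Scan $w$, maintaining $f$ as above and $j-j_0$ in unary. At an occurrence of $b^{\pm1}$ with $j=j_0$, add $\pm f$ to an accumulator, at cost $O(n)$. At the end of the scan, check that the accumulator is zero.

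There are $2n+1$ scans, and each occurrence of $b^{\pm1}$ causes an addition in exactly one of them. The total time is $O(n^2)$, and the same $O(n)$ cells are used for every scan.
\end{proof}

\section{Proving non-automaticity}

In this section $G$ is $S(R)$ or $SL_3(R)$, and we assume that $G$ has a short normal form. Let $\varepsilon$ be the constant of the Testing Lemma, and let $C$ and $U_i$ be as in Proposition \ref{pr:words}. We encode matrices by elements $e_{13}(f)$ in such a way that planted matrices become short.

\subsection{Positive characteristic}

\begin{theorem}\label{th:lpn}
Let $R=\F_p[x,y]$, and suppose that $G$ has a short normal form. Then for every sufficiently large integer $c$ there is a deterministic polynomial time algorithm with the following properties, for all large $m=ck$.
\begin{enumerate}
\item It accepts every $m\times m$ matrix over $\F_p$ that differs in at most $2m^2/c$ entries from a matrix of rank at most $k$.
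\item It accepts at most a fraction $2^{-m^2/2}$ of all $m\times m$ matrices.
\end{enumerate}
Consequently $(\LPN_p)$ is false.
\end{theorem}

\begin{proof}
For $B\in\F_p^{m\times m}$ put
$$
f_B=\sum_{0\le i,j<m}B_{ij}\,U_i\,y^j,\qquad g_B=e_{13}(f_B).
$$
The map $B\mapsto f_B$ is additive. It is injective because $U_i$ is monic of degree $i$. By Proposition \ref{pr:words}(2), a word of length $O(m^2)$ for $g_B$ can be computed in polynomial time. So the Testing Lemma applies with $N_k=m^2$, and gives an algorithm satisfying (2).

To prove (1), let $B=M+E$, where $M$ has rank at most $k$ and $E$ has $w\le2m^2/c$ nonzero entries. We estimate the two parts separately.

The matrix $M$ is a sum of $k$ matrices of rank at most one. The polynomial of each of them has the form $h\sum_{i<m}c_iU_i$ with $\size(h)\le m$. By Proposition \ref{pr:words}(1),
$$
\|f_M\|\le 2Ckm=2Cm^2/c.
$$

Put $\beta=\lceil\sqrt c\,\rceil$, and divide $E$ into strips of at most $\beta$ consecutive columns. Since $\beta\le m$, we can do this with at most $2m/\beta$ strips. The polynomial of a strip has the form $y^j\sum_{i<m}h_iU_i$, with $j<m$ and $\size(h_i)\le\beta$. If the strip has $w'$ nonzero entries, then at most $w'$ of the $h_i$ are nonzero. By Proposition \ref{pr:words}(2), the strip contributes at most $C(2m+\beta w')$. As $\sqrt c\le\beta\le2\sqrt c$, we get
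$$
\|f_E\|\le C\Big(\frac{4m^2}{\beta}+\beta w\Big)\le\frac{8Cm^2}{\sqrt c}.
$$

Therefore $|g_B|\le10Cm^2/\sqrt c$. This is at most $\varepsilon m^2$ when $c\ge(10C/\varepsilon)^2$, which proves (1).

Now take the parameters of $(\LPN_p)$ with such a $c$, and put $D=m$. In a planted matrix $AS+E$, the matrix $AS$ has rank at most $k$. By Chebyshev's inequality, $E$ has at most $2m^2/c$ nonzero entries with probability $1-o(1)$. Lemma \ref{le:hybrid} shows that the problem is easy.
\end{proof}

\subsection{Characteristic zero}

Over $\Z[x]$ there is an additional difficulty. The group does not reduce integers modulo $q$, so the multiples of $q$ removed from $AS+E$ must be paid for. We make them small by expanding $S$ in binary.

\begin{theorem}\label{th:lwe}
Let $R=\Z[x]$, and suppose that $G$ has a short normal form. Then the problem in $(\LWE)$ is easy for every sufficiently large $c$.
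\end{theorem}

\begin{proof}
Fix an integer $c\ge\max(2,\,52C/\varepsilon)$, and let $k$ be large. Put
$$
\lambda=\lceil\log_2k\rceil,\qquad \ell=c\lambda,\qquad q=2^\ell,\qquad m=ck,\qquad D=m\ell.
$$
Then
\begin{equation}\label{eq:param}
k\ell=m\lambda=D/c,\qquad k^2\le2^{2\lambda}\le q.
\end{equation}
For an integer $m\times D$ matrix $B$ put
$$
f_B=\sum_{0\le j<m}\ \sum_{0\le i<D}B_{ji}\,q^j\,U_i,\qquad g_B=e_{13}(f_B).
$$
The map $B\mapsto f_B$ is additive. Let $\Omega_k$ be the set of matrices with entries in $\{0,\ldots,q-1\}$, which we identify with matrices over $\Z/q\Z$. By uniqueness of expansions in base $q$, the map $B\mapsto g_B$ is injective on $\Omega_k$. Also $|\Omega_k|=q^{mD}=2^{D^2}$.

Call an integer matrix \emph{simple} if it is the product of a column $v\in\Z^m$, with all entries at most $q^2$ in absolute value, and a row $(c_i)\in\{0,1\}^D$. The polynomial of such a matrix is $h\sum_{i<D}c_iU_i$, where $h=\sum_jv_jq^j$. Here $\size(h)\le(m+1)\ell+2\le3D$. By Proposition \ref{pr:words}(1),
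\begin{equation}\label{eq:simple}
\|f_P\|\le4CD\qquad\text{for every simple matrix }P.
\end{equation}

Every $B\in\Omega_k$ is a sum of $m\ell=D$ simple matrices, one for each row and each binary digit. So a word of length $O(D^2)$ for $g_B$ can be computed in polynomial time. The Testing Lemma applies with $N_k=D^2$. It gives an algorithm that accepts a uniform matrix with probability $o(1)$, and accepts every $B$ with $\|f_B\|\le\varepsilon D^2$.

Now let $B\in\Omega_k$ be planted. Then $B\equiv AS+E\pmod q$, where we take the entries of $S$ in $\{0,\ldots,q-1\}$ and regard $E$ as an integer matrix of rounded Gaussians. Each entry of $E$ exceeds $k$ in absolute value with probability $e^{-\Omega(k)}$. So with probability $1-o(1)$ no entry does. We claim that in this case $B$ is a sum of at most $13D/c$ simple matrices.

\smallskip

\emph{Step 1: the product $AS$.} Write $S=\sum_{r<\ell}2^rS_r$, where each $S_r$ has entries $0$ and $1$. For $i<k$ and $r<\ell$, multiply column $i$ of $A$ by $2^r$ and reduce its entries to $\{0,\ldots,q-1\}$. Multiply the resulting column by row $i$ of $S_r$. This gives a simple matrix.

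Let $M$ be the sum, over $\Z$, of these $k\ell=D/c$ simple matrices. Then $M\equiv AS\pmod q$, and the entries of $M$ lie in $[0,k\ell q]$.

\smallskip

\emph{Step 2: the noise and the multiples of $q$.} We have
$$
B=M+E-qW
$$
for an integer matrix $W$. The entries of $M+E-B$ lie in $[-k-q,\;k\ell q+k]$. Hence those of $W$ are at most $k\ell+1$ in absolute value. As $k$ is large, all entries of $E$ and $W$ are at most $k^2\le2^{2\lambda}$ in absolute value.

An integer matrix with this property can be written as
$$
\sum_{r=0}^{2\lambda}2^r(P_r^+-P_r^-),
$$
where the $P_r^\pm$ have entries $0$ and $1$. Separating the rows, we express it as a sum of $2(2\lambda+1)m\le6D/c$ simple matrices. By \eqref{eq:param} their columns $v$ have entries at most $q$ in absolute value, so they remain simple after multiplication by $-q$. Thus each of $E$ and $-qW$ is a sum of at most $6D/c$ simple matrices. The claim follows.

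\smallskip

By the claim and \eqref{eq:simple},
$$
\|f_B\|\le52CD^2/c\le\varepsilon D^2.
$$
So the algorithm accepts a planted matrix with probability $1-o(1)$. Lemma \ref{le:hybrid} completes the proof.
\end{proof}

Theorem \ref{th:main} follows from Lemma \ref{le:short}, Theorems \ref{th:lpn} and \ref{th:lwe}, and the reduction from lattice problems quoted in Section \ref{se:noisy}.

\section{Further examples and the role of the hypotheses}

We first return to the second question of the introduction. Automatic groups are graph automatic, so Theorem \ref{th:main} and Proposition \ref{pr:wp} give the following.

\begin{corollary}
Assume $(\LPN_2)$. Then $S(\F_2[x,y])$ is a finitely generated solvable linear group whose word problem is decidable in quadratic time and linear space, and which embeds in no graph automatic group. In particular, it embeds in no automatic group. \qed
\end{corollary}

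Since the obstruction passes to overgroups, it covers most higher rank special linear groups over finitely generated domains.

\begin{corollary}
Let $\mathcal O$ be a finitely generated commutative domain of Krull dimension at least two, and let $n\ge3$. Assume $(\LWE)$ if $\mathcal O$ has characteristic zero, and $(\LPN_p)$ if it has characteristic $p$. Then no graph automatic group contains $SL_n(\mathcal O)$, or even its subgroup generated by elementary matrices.
\end{corollary}

\begin{proof}
In characteristic zero, $\mathcal O$ contains a transcendental element, since otherwise its dimension would be at most one. In characteristic $p$, it has transcendence degree at least two over $\F_p$. So $\mathcal O$ contains one of our rings $R$. The elementary matrices in $SL_n(\mathcal O)$ then generate a group containing $SL_3(R)$, and Theorem \ref{th:main} applies.
\end{proof}

For large $n$ the group $SL_n(\Z[x])$ is finitely presented \cite{RS}. So under $(\LWE)$ there are finitely presented linear groups that are not graph automatic.

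\smallskip

Graph automaticity has been generalized by allowing more powerful machines \cite{ET,BEK}. Suppose that a group has a normal form of length linear in the word length, and that multiplication by each generator is computable in polynomial time. The proof of Lemma \ref{le:short} shows that this normal form is short. Hence Theorems \ref{th:lpn} and \ref{th:lwe} exclude our groups from these larger classes too, under the same hypotheses.

In this generality some hypothesis from complexity theory is unavoidable.

\begin{proposition}\label{pr:pnp}
If $\mathrm P=\mathrm{NP}$, then every finitely generated group with polynomial time word problem has a short normal form.
\end{proposition}

\begin{proof}
Let $\nu(g)$ be the length-lexicographically least word representing $g$. Given words $w$ and $u$ and an integer $n\le|w|$, ask whether some word of length $n$ beginning with $u$ represents the same element as $w$. This question is in NP. Polynomially many such questions determine first the length of $\nu(g)$ and then its letters.
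\end{proof}

An unconditional proof that our groups are not graph automatic must therefore either separate P from NP, or use more about finite automata than Lemma \ref{le:short}. We do not know such a proof. Our estimates also depend on products of two arbitrary elements, supplied by the commutator \eqref{eq:comm}. They do not decide whether every finitely generated metabelian group is graph automatic.

\end{document}
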